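\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\as}{\underline{s}}
\newcommand{\ar}{\underline{r}}
\newcommand{\az}{\underline{0}}
\newcommand{\qfor}{\quad\text{for }}

\begin{document}

\title[Connected escaping sets in the exponential family]{Exponential maps with only repelling cycles have connected escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an exponential map $f(z)=e^z+a$. In 2011, Rempe suggested that the escaping set of $f$ should be connected whenever every periodic cycle of $f$ is repelling. We prove that this is the case. Earlier results required a curve of escaping points that ends at the singular value, and we need no such curve. When the singular orbit is neither finite nor escaping, we show that the fast escaping set is connected as well.

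The proof adapts an argument of Sixsmith concerning continua that cross a logarithmic tract. We use it to show that a continuum which avoids the fast escaping set cannot pass through the common landing point of two periodic rays.
\end{abstract}
\maketitle

\section{Introduction}
For a transcendental entire function $f$, we write $f^n$ for the $n$th iterate of $f$, and $J(f)$ for its \emph{Julia set}; background can be found in \cite{Ber93}. The \emph{escaping set}
\[
I(f):=\{z\in\C : f^n(z)\to\infty \text{ as } n\to\infty\}
\]
has been central to transcendental dynamics since the work of Eremenko \cite{Ere89}. It contains the \emph{fast escaping set} \cite{BH99, RS12},
\[
A(f):=\{z\in\C : \text{for some } \ell\geq 0,\ |f^{n+\ell}(z)|\geq M^n(R) \text{ for all } n\geq 0\}.
\]
Here $M(r):=\max_{|z|=r}|f(z)|$, and $R$ is any number such that $M^n(R)\to\infty$. Both sets are completely invariant.

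This paper is about the exponential family
\[
f(z):=e^z+a, \qfor a\in\C.
\]
The omitted value $a$ is the only singular value of $f$. The escaping set is made up of uncountably many curves, known as \emph{rays}, together with some of their endpoints \cite{SZ03}. If $f$ has an attracting or a parabolic cycle, then $I(f)$ is disconnected, as this description would lead one to expect.

However, Rempe \cite{Rem10} discovered that the escaping set of $e^z$ is connected. Jarque \cite{Jar11} proved that $I(f)$ is connected whenever the orbit of $a$ is finite. The strongest result so far is \cite[Theorem 1.2]{Rem11}. This states that $I(f)$ is connected if $a\in I(f)$, and also if $a\in J(f)\setminus I(f)$ is \emph{accessible} and has a non-periodic kneading sequence. Here $a$ is accessible if a curve of escaping points joins it to infinity. The preimages of such a curve cut the plane into strips, and the kneading sequence lists the strips visited by the orbit of $a$. Rempe pointed out that it is unknown whether a singular value in $J(f)$ must be accessible.

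In the same paper he suggested that $I(f)$ is connected whenever $f$ has no non-repelling cycle. This problem is Question~7.54 in the survey of Bergweiler and Rempe \cite{BR25}, where the conjugate family $\lambda e^z$ is used. Our main result solves it.

\begin{theorem}
\label{theo:main}
Suppose that every periodic cycle of $f(z)=e^z+a$ is repelling. Then $I(f)$ is connected.
\end{theorem}

\begin{remarks}\normalfont
\mbox{ }
\begin{enumerate}
\item The connectedness of $I(f)$ is now decided for every exponential map without an irrationally indifferent cycle. The remaining parameters lie on countably many analytic arcs, and we make no claim about them. It is expected that $I(f)$ is disconnected when there is a Siegel disc of bounded type; see \cite{Rem11}.
\item The functions in Theorem~\ref{theo:main} have $J(f)=\C$. Hence, by \cite[Theorem 1.3]{Six20}, the points whose orbits are neither bounded nor escaping form, together with infinity, a second connected set.
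\end{enumerate}
\end{remarks}

In view of the results of Jarque and Rempe, we need only consider maps for which the orbit of $a$ is infinite and does not escape. For these we prove more.

\begin{theorem}
\label{theo:fast}
Suppose that every periodic cycle of $f(z)=e^z+a$ is repelling, that $a\notin I(f)$, and that the orbit of $a$ is infinite. Then $A(f)$ is connected, and so is every subset of $\C$ that contains $A(f)$.
\end{theorem}

The proofs in \cite{Jar11} and \cite{Rem11} rely on the fact that a connected set of non-escaping points cannot cross the boundary of a strip. We have no strips, and we use the following curves in their place. We call a ray \emph{rational} if it is periodic, or is mapped to a periodic ray by an iterate of $f$.

\begin{definition}
A \emph{leaf} is the union of two distinct rational rays that land at the same point, together with that point. The landing point is the \emph{vertex} of the leaf.
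\end{definition}

A vertex does not escape, so at first sight a leaf is no obstacle to a set of non-escaping points. Our last result shows that it is.

\begin{theorem}
\label{theo:barrier}
Suppose that $f$ satisfies the hypotheses of Theorem~\ref{theo:fast}, and that $X\subset\C\setminus A(f)$ is closed, connected and contains more than one point. Then $X$ meets no leaf.
\end{theorem}

The idea behind Theorem~\ref{theo:barrier} is due to Sixsmith \cite[Lemmas 2.4 and 3.2]{Six20}. A continuum that cuts across a logarithmic tract over a finite value has an image which surrounds that value. If the value lies in $J(f)$, then later images surround arbitrarily large discs. Sixsmith used this to find orbits that are neither bounded nor escaping. We use it to show that $f$ is injective on every continuum that avoids $A(f)$, and this turns out to be a very strong restriction.

To deduce Theorem~\ref{theo:fast} we also need a sufficient supply of leaves. We show that each point of the orbit of $a$ is enclosed by a leaf, and that the imaginary parts of these leaves near infinity grow no faster than an iterated exponential. These two facts replace the hypotheses on the kneading sequence and on accessibility.

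\subsection*{Structure of the paper}
Section~\ref{S:prelim} contains background material. In Section~\ref{S:rays} we prove an auxiliary landing lemma, and use it to construct the leaves just described. In Section~\ref{S:conn} we prove Theorem~\ref{theo:barrier}, then Theorem~\ref{theo:fast}, and lastly Theorem~\ref{theo:main}.

\section{Preliminary results}
\label{S:prelim}
Throughout, $f(z)=e^z+a$ and $a_n:=f^n(a)$. We set
\[
F(t):=e^t-1 \quad\text{and}\quad \Lambda_k(z):=\operatorname{Log}(z-a)+2\pi ik, \qfor k\in\Z,
\]
where $\operatorname{Log}$ is the principal branch. A \emph{half-strip} is a set $\{z:\re z\geq -C,\ |\im z|\leq C\}$. We count periodic points as preperiodic.

Put $R_0:=|a|+10$ and $R_{n+1}:=e^{R_n}+|a|$. Then $M^n(R_0)\leq R_n$, and so $z\in A(f)$ whenever $|f^n(z)|\geq R_n$ for all $n$. Note also that
\begin{equation}
\label{eq:growth}
\text{if } |z|\geq 100R_n \text{ and } \re z\geq \tfrac34|z|, \text{ then } |f(z)|\geq 100R_{n+1}.
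\end{equation}

An \emph{address} is a bounded sequence of integers $\as=s_0s_1s_2\ldots$. Addresses are ordered lexicographically, $\sigma$ denotes the shift, and $\az:=000\ldots$. If $u$ is an integer or a finite word, then $u\as$ is the result of writing $u$ in front of $\as$. The facts we need about rays come from \cite{SZ03}; see also \cite[Section 2]{Rem06}.

\begin{lemma}
\label{lemm:rays}
Suppose that $a\notin I(f)$. For each address $\as$ there is an injective curve $g_{\as}:(0,\infty)\to A(f)$, called a ray, such that the following hold.
\begin{enumerate}[(a)]
\item $f(g_{\as}(t))=g_{\sigma\as}(F(t))$, and $g_{k\as}=g_{0\as}+2\pi ik$ for $k\in\Z$.
\item Distinct rays are disjoint, and their vertical order near infinity is the order of their addresses.
\item If $|s_n|\leq K$ for all $n$, then
\[
|g_{\as}(t)-t-2\pi is_0|\leq 1, \qfor t\geq\tau(K):=\log(4\pi K+2|a|+10).
\]
\item If uniformly bounded addresses converge entrywise to $\as$, then the corresponding rays converge to $g_{\as}$ locally uniformly on $(0,\infty)$.
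\end{enumerate}
\end{lemma}

To obtain the explicit constant in (c), observe that, for $t\geq\tau(K)$, the map $\Lambda_{s_0}$ sends the closed unit disc centred at $F(t)+2\pi is_1$ into the one centred at $t+2\pi is_0$, with derivative at most $1/5$ in modulus. This also gives (d) for $t\geq\tau(K)$, and then for all $t$ by lifting. The rays lie in $A(f)$ by (c) and \eqref{eq:growth}.

A ray \emph{lands} if it has a finite limit as $t\to0$. The first part of the next lemma is \cite[Theorem 1]{Rem06}. The second part is a special case of the separation theorem of Benini and Fagella \cite[Theorem C]{BF15}.

\begin{lemma}
\label{lemm:sep}
Suppose that $a\notin I(f)$. Then every periodic ray lands at a periodic point. Suppose also that $f$ has no parabolic cycle, that $n\in\N$, and that $\Gamma$ is the union of the rays fixed by $f^n$ and their landing points. Then each component of $\C\setminus\Gamma$ contains a fixed point of $f^n$.
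\end{lemma}

We use three classical facts from plane topology; see \cite{Kur68}.

\begin{lemma}
\label{lemm:top}
\mbox{ }
\begin{enumerate}[(a)]
\item If a closed subset of the plane, or of a closed half-plane, separates two points of that space, then so does one of its components.
\item If two plane continua have disconnected intersection, then their union separates the plane.
\item Suppose that $X\subset\C$ is closed, connected and not a point. Then each point of $X$ lies in a non-degenerate continuum in $X$. If $X$ is unbounded and $r>0$, then $X\cap\{z:|z|>r\}$ contains an unbounded closed connected set.
\end{enumerate}
\end{lemma}

Finally, let $d_G$ denote hyperbolic distance, of curvature $-1$, in a domain $G$.

\begin{lemma}
\label{lemm:hyp}
Suppose that $G\subsetneq\C$ is a simply connected domain, and that $z,z'\in G$.
\begin{enumerate}[(a)]
\item If $h$ is univalent and has no zeros in $G$, then $|\log h(z)-\log h(z')|\leq 2d_G(z,z')$.
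\item If $h$ is holomorphic in $G$, then $\pi|h(z)-h(z')|^2\leq d_G(z,z')\iint_G|h'|^2$.
\item If $G$ is a hyperbolic disc of radius $\rho>1$ in a half-plane, and $z,z'$ lie in the concentric disc of radius $\rho-1$, then $d_G(z,z')\leq 2\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Koebe's one-quarter theorem. For (b), transfer to the unit disc with $z'=0$, and apply the Cauchy--Schwarz inequality to the Taylor series of $h$. In (c), the smaller disc has $d_G$-radius $\log\left(\sinh(\rho-\frac12)/\sinh\frac12\right)<\rho$.
\end{proof}

\section{Results on rays and leaves}
\label{S:rays}
\subsection{A landing lemma}
We need to know that no repelling cycle is missed by the periodic rays. Rempe \cite[Theorem 2]{Rem06} proved this with at most one exceptional cycle, and conjectured that there is no exception. Benini and Lyubich \cite{BL14} proved it when the orbit of $a$ is bounded. Neither result is sufficient for our purposes, so we give a proof. The area estimate in Step~3 is modelled on \cite{EL89} and on the Yoccoz inequality \cite{Hub93}, and the slowly shrinking discs in Step~2 are a device of Przytycki \cite{Prz98}.

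\begin{lemma}
\label{lemm:landing}
Suppose that $a\notin I(f)$, and that $q$ is a repelling periodic point of $f$. Then a periodic ray lands at $q$.
\end{lemma}
\begin{proof}
Let $m$ be the period of $q$, let $\mu$ be an $m$th root of its multiplier, and set $q_l:=f^l(q)$, for $l\in\Z/m\Z$. From the Poincar\'e function at $q$ we obtain entire functions $L_l$ such that
\[
L_l(0)=q_l,\quad L_l'(0)\neq0 \quad\text{and}\quad f(L_l(w))=L_{l+1}(\mu w).
\]

\emph{Step 1: the choice of scale.} There are arbitrarily large $x>0$ such that
\begin{equation}
\label{eq:scale}
\text{if } \re a_j>x, \text{ then } |a_{j'}|>x^5 \text{ for some } j'<j.
\end{equation}
This is clear if the orbit of $a$ is bounded. Otherwise the sequence $(\re a_n)$ is unbounded above, but does not tend to $+\infty$. Hence there are infinitely many $n$ such that $\re a_n$ exceeds all earlier terms and $\re a_{n+1}\leq\re a_n$. For large such $n$ we can take $x=\re a_n$, since $|a_{n+1}|\geq e^x-|a|$.

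Fix a large $x$ satisfying \eqref{eq:scale}; constants denoted by $C$ do not depend on $x$. Set
\[
\Omega:=\{z:\re z>x\},\quad b:=2x \quad\text{and}\quad N:=\lfloor x^2\rfloor.
\]
The cycle of $q$ lies outside $\Omega$. Let $H(\rho)$ be the hyperbolic disc in $\Omega$ with centre $b$ and radius $\rho$, and put $H:=H(4x)$. The rectangle
\[
Q:=\{z: b-1\leq\re z\leq 2e^{b},\ |\im z|\leq x^6\}
\]
contains $b$ and $f(b)$, and lies in $H(3x)$.

\emph{Step 2: inverse branches.} We call a pair $(l,w)$ a \emph{seed} if
\[
L_l(w)\in Q,\quad \log|w|\leq x^{3/2} \quad\text{and}\quad |L_{l-j}(\mu^{-j}w)|\leq 9N(N-j)+N, \qfor 1\leq j\leq N.
\]
We claim that, for each seed, there is a branch $\phi:H\to\C\setminus\{0\}$ of $L_l^{-1}$ that takes the value $w$, and such that the maps $\chi_j:=L_{l-j}(\mu^{-j}\phi)$ satisfy
\begin{equation}
\label{eq:small}
|\chi_j|\leq 9N(N-j+1), \text{ for } 1\leq j\leq N, \quad\text{and}\quad |\chi_j|\leq N, \text{ for } j>N.
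\end{equation}
Note that all these bounds are less than $x^5$.

Put $c_j:=L_{l-j}(\mu^{-j}w)$. We first construct $\chi_j$ on $H(2N-j)$, for $0\leq j\leq N$, so that $\chi_0$ is the identity and
\[
f\circ\chi_j=\chi_{j-1},\quad \chi_j(c_0)=c_j \quad\text{and}\quad |\chi_j-c_j|\leq 8N, \qfor j\geq1.
\]
Suppose that this has been done up to some $j<N$. If $\chi_j(z)=a$, then $a_j=z\in\Omega$, whereas $|a_{j'}|=|\chi_{j-j'}(z)|<x^5$ for $j'<j$. This contradicts \eqref{eq:scale}. So the univalent function $\chi_j-a$ has no zeros, and we let $\chi_{j+1}$ be the branch of its logarithm with $\chi_{j+1}(c_0)=c_{j+1}$. The bound on $H(2N-j-1)$ follows from Lemma~\ref{lemm:hyp}(a) and (c).

Since $q_l\notin\Omega$, the function $\chi_N-q_{l-N}$ has no zeros. Applying the same estimates on $H(4x+1)$, we find that
\[
|\chi_N-q_{l-N}|\leq e^{16x+4}|c_N-q_{l-N}|\leq C|\mu|^{-N}\exp(16x+x^{3/2}) \quad\text{on } H.
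\]
The right-hand side tends to zero as $x\to\infty$. Hence we can define $\phi:=\mu^NL_{l-N}^{-1}\circ\chi_N$, using the local inverse that sends $q_{l-N}$ to $0$. This function has the properties claimed.

\emph{Step 3: a periodic sequence of branches.} Choose $w_*$ and $t_*\geq\tau(0)$, independently of $x$, such that $L_0(w_*)=g_{\az}(t_*)$. Let $l_0$ be the integer with $F^{l_0}(t_*)\in[b,F(b))$, and set $w_0:=\mu^{l_0}w_*$. Then $\log|w_0|\leq Cx$, and $(l_0,w_0)$ is a seed by Lemma~\ref{lemm:rays}(c).

Given a seed $(l_n,w_n)$, let $\phi_n$ and $\chi_{n,j}$ be the maps from Step~2, and set
\[
l_{n+1}:=l_n-1 \quad\text{and}\quad w_{n+1}:=\mu^{-1}\phi_n(f(b)).
\]
By \eqref{eq:small} we have
\[
L_{l_{n+1}}(w_{n+1})=\chi_{n,1}(f(b))=b+2\pi ik_n, \quad\text{where } k_n\in\Z \text{ and } 2\pi|k_n|\leq x^5.
\]
It also follows from \eqref{eq:small} that $(l_{n+1},w_{n+1})$ is a seed, provided that $\log|w_{n+1}|\leq x^{3/2}$.

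Suppose that seeds have been obtained for $0\leq n\leq n_1$, and that the pairs $(l_n,\phi_n)$ are distinct. Then the subsets $U_n:=\{l_n\}\times\phi_n(H)$ of $(\Z/m\Z)\times(\C\setminus\{0\})$ are pairwise disjoint. In the metric $|dw|/|w|$, the area of $U_n$ is
\[
E_n:=\iint_H|\phi_n'/\phi_n|^2,
\]
and the isometry $(l,w)\mapsto(l+1,\mu w)$ has a fundamental domain of area $2\pi m\log|\mu|$. Each orbit of this isometry meets $\bigcup U_n$ at most twice. Indeed, if $(l,w)\in U_n$ and $j\geq2$, then $z=L_{l-j}(\mu^{-j}w)$ satisfies $|f(z)|<x^5$, by \eqref{eq:small}, and so $z\notin\Omega$. Hence
\[
\sum_{n=0}^{n_1}E_n\leq4\pi m\log|\mu|.
\]
By Lemma~\ref{lemm:hyp}(b) and (c), the oscillation of $\log|\phi_n|$ on $Q$ is at most $2\sqrt{xE_n}$. Therefore
\[
\log|w_{n+1}|-\log|w_n|\leq2\sqrt{xE_n}-\log|\mu|\leq\frac{xE_n}{\log|\mu|}.
\]
Summing gives $\log|w_{n_1+1}|\leq Cx+4\pi mx\leq x^{3/2}$, and so we have another seed.

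Moreover, the numbers $\phi_n(b)$ are bounded independently of $n$ and $n_1$. They are solutions of $L_{l_n}(w)=b$, and the pair $(l_n,\phi_n(b))$ determines $\phi_n$. So eventually a pair $(l_n,\phi_n)$ is repeated. Each pair determines the next, so we can discard an initial segment, and regard $(l_n,\phi_n)$ and $k_n$ as periodic sequences indexed by $n\in\Z$.

\emph{Step 4: the ray.} Let $\gamma_n$ be the ray with the periodic address $k_{n-1}k_{n-2}\ldots$. Then $f(\gamma_{n+1}(t))=\gamma_n(F(t))$. Since $b\geq\tau(x^5)$, we have $\gamma_n([b,F(b)])\subset Q$. On the line segment from $f(b)$ to $\gamma_n(F(b))$ the map $\chi_{n,1}$ equals $\Lambda_{k_n}$. It sends this segment into $Q$, and sends $\gamma_n(F(b))$ to $\gamma_{n+1}(b)$. Continuing the identity $\phi_{n+1}\circ\chi_{n,1}=\mu^{-1}\phi_n$ along the segment, we obtain
\begin{equation}
\label{eq:match}
\chi_{n+1,j}(\gamma_{n+1}(b))=\chi_{n,j+1}(\gamma_n(F(b))), \qfor j\geq0.
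\end{equation}
It follows by induction on $j$ that
\[
\gamma_{n+j}(F^{-j}(t))=\chi_{n,j}(\gamma_n(t)), \qfor n\in\Z \text{ and } t\in[b,F(b)].
\]
For, in the inductive step, the two sides are lifts under $f$ of the same curve, and they agree at $t=F(b)$ by \eqref{eq:match}. Taking $n=-j$ gives
\[
\gamma_0(F^{-j}(t))=L_{l_0}\bigl(\mu^{-j}\phi_{-j}(\gamma_{-j}(t))\bigr)\to q_{l_0} \quad\text{as } j\to\infty,
\]
uniformly for $t\in[b,F(b)]$. Thus $\gamma_0$ lands at $q_{l_0}$, and one of its images lands at $q$.
\end{proof}

\subsection{Wakes}
From now until the proof of Theorem~\ref{theo:main}, we assume the hypotheses of Theorem~\ref{theo:fast}. Exponential maps have no wandering domains and no Baker domains \cite{EL92}, and so $J(f)=\C$. By the blowing-up property of the Julia set \cite{Ber93}, every non-empty open set has an iterated image that meets $g_{\az}$. In particular, the rational rays are dense in $\C$.

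Since $a$ is neither escaping nor preperiodic, every rational ray lands at a preperiodic point, and no point $a_n$ lies on a leaf. Distinct rays with the same landing point have distinct images, by Lemma~\ref{lemm:rays}(a). It follows that the image of a leaf is a leaf, and that a rational ray which lands at a periodic point is periodic. The components of the preimage of a leaf are leaves. Two leaves meet only if they have the same vertex.

Exactly one complementary component of a leaf lies in a half-strip. We call this component a \emph{wake}. If its boundary rays have addresses $\as^-<\as^+$, then it contains precisely those rays whose addresses lie strictly between $\as^-$ and $\as^+$. The \emph{height} of the wake is the first entry of $\as^-$. If $\Delta$ and $\Delta'$ are wakes and $\partial\Delta'\subset\overline\Delta$, then $\Delta'\subset\Delta$. Wakes with disjoint boundaries are nested or disjoint.

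Suppose that $D$ is the complementary component of a leaf that does not contain $a$. The branches of $f^{-1}$ on $\overline D$ are proper maps whose real parts are bounded below. So each of them maps $\overline D$ homeomorphically onto the closure of a wake. There are two cases.
\begin{itemize}
\item If $D$ is a wake, then each branch writes one fixed integer in front of the addresses of all rays in $\overline D$.
\item Otherwise $D=\C\setminus\overline\Delta$, where $\Delta$ is a wake containing $a$, with boundary addresses $\as^-<\as^+$. We then label the branches $\psi_k$, for $k\in\Z$, so that
\[
\psi_k(g_{\as})=g_{k\as}, \text{ for } \as\geq\as^+, \quad\text{and}\quad \psi_k(g_{\as})=g_{(k+1)\as}, \text{ for } \as\leq\as^-.
\]
The wake $W_k(\Delta):=\psi_k(D)$ has boundary addresses $k\as^+<(k+1)\as^-$, and so has height $k$. If $\Delta$ is replaced by a smaller wake containing $a$, then $\psi_k$ is replaced by an extension of itself.
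\end{itemize}
Every wake arises in one of these two ways. Hence the address of a ray in the closure of a wake of height $k$ begins with $k$ or $k+1$. As rational rays are dense, two wakes which intersect have heights that differ by at most one.

The remainder of this section is devoted to the following.

\begin{theorem}
\label{theo:wakes}
For each $j\geq0$, the point $a_j$ lies in a wake whose height has modulus at most $R_{j+1}$.
\end{theorem}

We say that a wake $\Delta$ is \emph{nice} if $a\in\Delta$ and $f^n(\partial\Delta)\cap\Delta=\emptyset$, for $n\geq0$. In this case every component of $f^{-n}(\Delta)$ avoids $\partial\Delta$, and so is either contained in $\Delta$ or disjoint from it. Part (b) of the next lemma is the usual construction of a characteristic sector; compare \cite{Mil00}.

\begin{lemma}
\label{lemm:nice}
\mbox{ }
\begin{enumerate}[(a)]
\item There is a periodic vertex. Every wake bounded by periodic rays contains one.
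\item If $y$ is a periodic vertex, then some nice wake has its vertex on the cycle of $y$.
\item If $\Delta$ is a nice wake and $y\in\Delta$ is a periodic vertex, then there is a nice wake $\Delta'$ such that $\overline{\Delta'}\subset\Delta$ and $y\notin\Delta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the boundary rays of a wake are fixed by $f^n$. By Lemma~\ref{lemm:sep}, the wake contains a fixed point of $f^n$ at which no ray fixed by $f^n$ lands. By Lemma~\ref{lemm:landing} some periodic ray lands there. This ray and its image under $f^n$ are distinct, so the point is a vertex. The same argument applies with $\C$ in place of the wake, and this proves (a).

For (b), take two periodic rays landing at $y$, together with all their images. The leaves that can be formed from this finite family of rays are permuted by $f$. Among their wakes, consider those for which the two boundary addresses have the longest common initial word, and let $\Delta$ be one of these that is minimal under inclusion. Then $a\in\Delta$, since otherwise the leaf of the family that maps to $\partial\Delta$ would have a longer common word. If $\Delta$ contained a ray of the family, then this ray would belong to a leaf of the family lying in $\overline\Delta$, contrary to the choice of $\Delta$. So $\Delta$ is nice.

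For (c), let $\Delta'$ be the wake given by (b). Then $y\notin\Delta'$. The orbit of the vertex of $\Delta$ avoids $\Delta$, so this vertex is not on the cycle of $y$. Hence $\partial\Delta$ and $\partial\Delta'$ are disjoint. The result follows, since both wakes contain $a$, and $y\in\Delta\setminus\Delta'$.
\end{proof}

The next lemma takes the place of a non-periodic kneading sequence. For related results on polynomials, see \cite{Kiw04}.

\begin{lemma}
\label{lemm:return}
For each $p\in\N$ there is a nice wake that contains none of $a_1,\ldots,a_p$.
\end{lemma}
\begin{proof}
The \emph{return time} of a nice wake is the least $n\geq1$ such that it contains $a_n$. Suppose that the result is false. Then the return times are finite and have a maximum $p$. Let $\Delta$ be a nice wake with return time $p$, and with boundary addresses $\as^-<\as^+$. Every nice wake contained in $\Delta$ also has return time $p$.

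For $0\leq j<p$, let $V_j$ be the component of $f^{-(p-j)}(\Delta)$ that contains $a_j$. Then $V_0\subset\Delta$, and $V_j\cap\Delta=\emptyset$ for $j\geq1$. The domain $V_{p-1}=f^{-1}(\Delta)$ is simply connected, and is bounded by the disjoint leaves $\partial W_k(\Delta)$. Since $a\notin\overline{V_j}$ for $j\geq1$, there is a branch $\chi$ of $f^{-(p-1)}$ that maps $\overline{V_{p-1}}$ homeomorphically onto $\overline{V_0}$.

For each $k$, the map $\chi$ is a fixed composition of maps $\Lambda_j$ on the far right part of the closed region between $g_{k\as^-}$ and $g_{k\as^+}$. So there is a word $v_k$, of length $p$ and ending in $k$, such that
\[
\chi(g_{k\as})=g_{v_k\as}, \qfor \as^-\leq\as\leq\as^+.
\]
The leaf $\chi(\partial W_k(\Delta))$ has addresses $v_k\as^+$ and $v_{k+1}\as^-$. Since $V_0$ contains $g_{v_k\as}$ for $\as^-<\as<\as^+$, the wake of this leaf contains $V_0$ if and only if $v_{k+1}<v_k$. These leaves are the components of $\partial V_0$, and so this happens for some $k$, by Lemma~\ref{lemm:top}(a). Fix this $k$, and put $u^-:=v_{k+1}$ and $u^+:=v_k$. Let $\ar^-<\ar^+$ be the periodic addresses obtained by repeating $u^-$ and $u^+$.

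Now let $\Delta'\subset\Delta$ be any nice wake, with boundary addresses $\as_*^-<\as_*^+$. The construction above applies to $\Delta'$, with a restriction of $\chi$ and with the same words. So $u^-\as_*^-$ and $u^+\as_*^+$ are the boundary addresses of a wake $P\Delta'$, and $a\in P\Delta'\subset\Delta'$. The first $p-1$ images of its boundary lie in the sets $\overline{V_j}$, and the next is $\partial\Delta'$. Hence $P\Delta'$ is nice. Repeating this operation and passing to the limit, we find that
\begin{equation}
\label{eq:trapped}
\as_*^-\leq\ar^-<\ar^+\leq\as_*^+.
\end{equation}

We claim that $g_{\ar^-}$ and $g_{\ar^+}$ land at the same point. Put $\Delta_n:=P^n\Delta$. On $\overline\Delta\setminus\Delta_n$ define $\psi:=\chi\circ\psi_k$, where $\psi_k$ is the branch associated with $\Delta_n$. These definitions are compatible. They give a branch of $f^{-p}$ which maps the upper and lower rays of $\partial\Delta_n$ to the upper and lower rays of $\partial\Delta_{n+1}$, respectively.

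Suppose first that $\partial\Delta_n$ meets $\partial\Delta_{n+1}$, for some $n$. Their common vertex is then fixed by $\psi$, and so it is periodic and is the vertex of all later $\partial\Delta_j$. The rays of these leaves are therefore periodic, and belong to the cycles of the two rays of $\partial\Delta_n$. Since their addresses converge to $\ar^\pm$, they are eventually equal to $\ar^\pm$, and the claim follows.

Otherwise the leaves $\partial\Delta_n$ are pairwise disjoint. Then $\psi$ maps the region between $\partial\Delta_0$ and $\partial\Delta_n$ onto the region between $\partial\Delta_1$ and $\partial\Delta_{n+1}$. So $\psi$ is a self-map of the domain $G:=\bigcup_n(\Delta\setminus\overline{\Delta_n})$, and its iterates form a normal family there. Let $y$ be the landing point of $g_{\ar^+}$, which is a repelling fixed point of $f^p$. Take a disc $U$ about $y$ on which $f^p$ is injective, and which is mapped into itself by the branch $\theta$ of $f^{-p}$ that fixes $y$. Choose $t>0$ such that $g_{\ar^+}([t,F^p(t)])\subset U$, and let $\gamma_n$ be the arc of the upper ray of $\partial\Delta_n$ with the same parameter interval. By Lemma~\ref{lemm:rays}(d), there exists $n_0\geq 1$ such that $\gamma_n\subset U$, for $n\geq n_0$.

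For such $n$, the map $\psi$ sends one endpoint of $\gamma_n$ into $\gamma_{n+1}\subset U$, and so agrees with $\theta$ at this endpoint. By induction on $j$ and the uniqueness of lifts, $\psi^j=\theta^j$ on $\gamma_n$, for all $j\geq0$ and $n\geq n_0$. Hence $\psi^j\to y$ on an arc in $G$, and so throughout $G$, by Vitali's theorem. The same argument applies to the landing point of $g_{\ar^-}$, and this proves the claim.

By \eqref{eq:trapped}, the wake bounded by $g_{\ar^-}$ and $g_{\ar^+}$ lies in every nice wake contained in $\Delta$. It contains a periodic vertex, by Lemma~\ref{lemm:nice}(a). This contradicts Lemma~\ref{lemm:nice}(c).
\end{proof}

It remains to bound the heights. The difficulty is that a leaf might wind around $a$ a great many times, so the height of a wake containing $a_j$ cannot be read off from $\im a_j$. The last step below, in which large entries confine a periodic ray to a right half-plane, is similar to estimates used in parameter space in \cite{RS09}.

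\begin{proof}[Proof of Theorem~\ref{theo:wakes}]
Suppose that $\Delta$ is a nice wake that contains none of $a_1,\ldots,a_p$. Define $\nu_0,\ldots,\nu_{p-1}$ by $a_j\in W_{\nu_j}(\Delta)$. By Lemma~\ref{lemm:return}, it is enough to show that
\begin{equation}
\label{eq:height}
2\pi|\nu_{p-1}|\leq R_p+4\pi.
\end{equation}
Decreasing $p$ if necessary, we can assume that $\nu_{p-1}\neq\nu_j$, for $j<p-1$.

Set $D_p:=\C\setminus\overline\Delta$, and $D_j:=\psi_{\nu_j}(D_{j+1})$, for $j=p-1,\ldots,0$. To see that this is possible, we show that $D_j\cap\Delta=\emptyset$ for $j\geq1$. Suppose that $D_j$ has been defined, where $j<p$. It is a wake containing $a_j$, and its boundary lies in the boundary of a single component of $f^{-(p-j)}(\Delta)$. Since $\Delta$ is nice, either $\partial D_j\subset\overline\Delta$ or $\partial D_j\cap\Delta=\emptyset$. So $D_j$ and $\Delta$ are nested or disjoint. Let $j\geq1$. Then $D_j\not\subset\Delta$, because $a_j\notin\Delta$. Also $\Delta\not\subset D_j$, because $a\in D_j$ would give $a_{p-1-j}\in D_{p-1}$, and hence $\nu_{p-1-j}=\nu_{p-1}$. Thus the two wakes are disjoint, as required.

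Both $D_0$ and $\Delta$ contain $a$, so they are nested. If $D_0\subset\Delta$, then $D_0$ is nice, and we replace $\Delta$ by $D_0$. This leaves the integers $\nu_j$ unchanged, and can only enlarge the sets $D_j$. So we can assume that $\Delta\subset D_0$.

Next we show that the homeomorphism
\[
\psi:=\psi_{\nu_0}\circ\cdots\circ\psi_{\nu_{p-1}}:\C\setminus\Delta\to\overline{D_0}
\]
has a fixed point $y$. If $\partial\Delta$ meets $\partial D_0$, then their common vertex is fixed. Otherwise $\overline\Delta\subset D_0$. Let $K$ be the closed disc about $0$ of large radius $\rho$, and choose a compact arc of $\partial\Delta$ that contains $K\cap\partial\Delta$ and lies in $\{z:|z|\leq2\rho\}$. By Tietze's theorem, there is a continuous map $\eta$ on $K$ which is the identity on $K\setminus\Delta$ and sends $K\cap\overline\Delta$ into this arc. Since $|\psi(z)|=O(\log|z|)$ as $z\to\infty$, the map $\psi\circ\eta$ sends $K$ into itself, and so has a fixed point $y$, by Brouwer's theorem. Points of $K\cap\overline\Delta$ are sent to $\partial D_0$, so $y\notin\overline\Delta$, and $\psi(y)=y$.

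Let $g_{\ar}$ be a periodic ray landing at $y$. If $y\in\partial\Delta$, then we take a boundary ray of $\Delta$, and otherwise we use Lemma~\ref{lemm:landing}. In either case the rays $f^{np}(g_{\ar})$, for $n\geq0$, land at $y$ and avoid $\Delta$. Each of them is the image of the next under $\psi$, because $f^p$ is injective on the set of rays landing at $y$. It follows that
\begin{equation}
\label{eq:digits}
r_j\in\{\nu_{p-1},\nu_{p-1}+1\}, \qfor j\equiv p-1 \pmod p.
\end{equation}

We claim that $\sigma^p\ar\neq\ar$. Suppose otherwise, and let $\as^-<\as^+$ be the boundary addresses of $\Delta$. We assume that $\ar\geq\as^+$; the case $\ar\leq\as^-$ is symmetric. The wakes $D_1,\ldots,D_{p-1}$ do not contain $a$. Hence $\psi$ writes one fixed word $u$ in front of all addresses $\as\geq\as^+$, and $u\as^+$ is the lower boundary address of $D_0$. Therefore
\[
u\as^+\leq\as^-<\as^+\leq\ar=u\ar.
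\]
In particular $\as^+\neq\ar$, and so $u\as^+$ shares a strictly longer initial word with $\ar$ than $\as^+$ does. This is impossible, since $\as^+$ lies between $u\as^+$ and $\ar$.

Finally, suppose that \eqref{eq:height} fails. Let $d(j)\in\{0,\ldots,p-1\}$ be the residue of $j+1$ modulo $p$, and set
\[
S_j:=\{z:\re z\geq R_{d(j)},\ |\im z-2\pi r_j|\leq\pi/2\}, \qfor j\geq0.
\]
If $z\in S_{j+1}$, then $|z|\geq R_{d(j)+1}$. This is seen from the real part when $d(j)<p-1$, and from the imaginary part and \eqref{eq:digits} when $d(j)=p-1$. Hence $\Lambda_{r_j}(S_{j+1})\subset S_j$. For all large $t$ we have $g_{\sigma^j\ar}(t)\in S_j$, for every $j$. Pulling back repeatedly, we deduce the same for all $t>0$. So $f^j(y)\in S_j$, and this determines $r_j$. Since $f^p(y)=y$, we obtain $\sigma^p\ar=\ar$, which is a contradiction.
\end{proof}

\section{Results on connectedness}
\label{S:conn}
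We continue to assume the hypotheses of Theorem~\ref{theo:fast}. We call a set \emph{free} if it does not meet $A(f)$. The image of a free set is free, and a free set meets no ray. Our first lemma is the form in which we use the argument of \cite{Six20}; the tract over $a$ is a left half-plane.

\begin{lemma}
\label{lemm:injective}
Suppose that $K$ is a free continuum. Then $K$ does not separate the plane, and every iterate of $f$ is injective on $K$.
\end{lemma}
\begin{proof}
Suppose that $U$ is a bounded component of $\C\setminus K$. By the blowing-up property, $f^n(U)$ meets $g_{\az}$, for some $n$. This ray is unbounded, so it meets $\partial f^n(U)\subset f^n(K)$. This is a contradiction.

In particular, the free continuum $f(K)$ does not surround $a$. So $\log(w-a)$ has a continuous branch on $f(K)$. The function $z-\log(f(z)-a)$ is continuous on $K$ and takes values in $2\pi i\Z$, and hence is constant. Thus $f$ is injective on $K$, and the result follows by induction.
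\end{proof}

The proof of the next lemma uses the circle map induced by an invariant continuum, as in \cite{PM97}.

\begin{lemma}
\label{lemm:circle}
Suppose that $h$ is an iterate of $f$, and that $K$ is a free continuum which satisfies $h(K)=K$ and contains a fixed point of $h$. Then $K$ is a single point.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lemm:landing}, after replacing $h$ by an iterate, we can assume that a ray fixed by $h$ lands at a point of $K$. By Lemma~\ref{lemm:injective}, there is a conformal map $\Phi$ from $\C\setminus K$ onto $\{w:|w|>1\}$ that fixes infinity. Also $h$ is injective on $K$ and has no critical points, so it is injective on a neighbourhood $U$ of $K$. In particular $h(U\setminus K)\cap K=\emptyset$.

By reflection, $\Phi\circ h\circ\Phi^{-1}$ extends to an orientation-preserving analytic diffeomorphism of the unit circle, which is not the identity. The image of the ray under $\Phi$ lands at a fixed point of this diffeomorphism. So the orbits in an arc between consecutive fixed points converge to an endpoint of the arc, which is attracting or parabolic. They therefore enter its local basin, or one of its attracting petals. Hence there is a non-empty open subset of $\{w:|w|>1\}$ whose orbits remain close to that endpoint. This gives an open set of points with bounded orbits under $h$, which is impossible since the rays are dense.
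\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:barrier}]
We first show that a free continuum contains at most one preperiodic point. If not, then by Lemma~\ref{lemm:injective} there is a free continuum that contains two distinct periodic points. Let $h$ be an iterate of $f$ fixing both. The family of free continua containing these two points is closed under finite intersections, by Lemma~\ref{lemm:injective} and Lemma~\ref{lemm:top}(b). So the intersection $K$ of the whole family is also a member. Since $h(K)$ is a member, $K\subset h(K)$. Then $(h|_K)^{-1}(K)$ is a member too, and so $h(K)=K$. This contradicts Lemma~\ref{lemm:circle}.

Now suppose that $X$ meets a leaf, in which case it contains a vertex. By Lemma~\ref{lemm:top}(c) and Lemma~\ref{lemm:injective}, there is a non-degenerate free continuum $K$ that contains a periodic vertex $y$. Applying parts (b), (a) and (c) of Lemma~\ref{lemm:nice}, in that order, we obtain a nice wake $\Delta$ whose closure is disjoint from the cycle of $y$.

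The only preperiodic point of $f^j(K)$ is $f^j(y)$. Hence $f^j(K)$ avoids $\partial\Delta$, and so avoids $\overline\Delta$, for every $j\geq0$. It follows that $f^j(K)$ lies in whichever wake $W_k(\Delta)$ contains $f^j(y)$. So all these continua lie in one half-strip. By \eqref{eq:growth}, a point of sufficiently large modulus whose orbit stays in this half-strip belongs to $A(f)$. Therefore $\bigcup_jf^j(K)$ is bounded.

Let $h$ be an iterate of $f$ that fixes $y$, and let $K'$ be the closure of $\bigcup_jh^j(K)$. This is a continuum with $h(K')\subset K'$, and so it is free. By Lemma~\ref{lemm:circle}, we have $\bigcap_jh^j(K')=\{y\}$. Thus $h^j(z)\to y$, for each $z\in K$. Since $y$ is repelling, $h^j(z)=y$ for some $j$, and so $z=y$ by Lemma~\ref{lemm:injective}. This is a contradiction.
\end{proof}

The rest of the argument follows the scheme of Jarque \cite{Jar11} and Rempe \cite[Sections 3 and 4]{Rem11}, with wakes in place of strips.

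\begin{lemma}
\label{lemm:tail}
Suppose that $T\subset\C$ is unbounded, closed and connected, and that $c\in\N$. Suppose also that, for each $n\geq0$, the set $f^n(T)$ lies in a wake whose height has modulus at most $R_{n+c}$. Then $T$ is not free.
\end{lemma}
\begin{proof}
Suppose that $T$ is free. By Lemma~\ref{lemm:top}(c), we can assume that $|z|\geq100R_c$ on $T$. We show by induction that $f^n(T)$ is unbounded and lies in $\{z:|z|\geq100R_{n+c}\}$. This gives $T\subset A(f)$, which is a contradiction.

Assume that this holds for some $n$, and put $k:=\lceil R_{n+c}\rceil+2$. Let $\Gamma$ be the union of the two curves $g_{\az}([\tau(0),\infty))\pm2\pi ik$ and the line segment joining their finite endpoints. The curves lie in $A(f)$, and the segment lies in $\{z:|z|<100R_{n+c}\}$. So $f^n(T)$ does not meet $\Gamma$. By the hypothesis on heights, the points of $f^n(T)$ of large modulus lie between the two curves. Since $f^n(T)$ is connected, it follows that
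\[
\re z>0 \quad\text{and}\quad |\im z|\leq2\pi k+1\leq|z|/10, \qfor z\in f^n(T).
\]
Hence $f^{n+1}(T)$ is unbounded, and \eqref{eq:growth} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:fast}]
Since $A(f)$ is dense in $\C$, we need only show that it is connected. Suppose that it is not. By Lemma~\ref{lemm:top}(a), there is a closed connected free set $X$ that separates the plane. It is unbounded, by Lemma~\ref{lemm:injective}. By Theorem~\ref{theo:barrier}, $X$ meets no leaf, and so the same is true of each set $X_n:=f^n(X)$.

Let $n_0\geq0$ be least such that no leaf separates $X_{n_0+1}$ from $a$, and set $n_0=\infty$ if there is no such integer. For $n<n_0$, the set $X_n$ lies in a wake $Z_n$ whose closure is mapped homeomorphically by $f$ onto a closed set that omits $a$. We say that $X_n$ \emph{surrounds} a point if it separates that point from $\C\setminus Z_n$. Such a point lies in $Z_n$.

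Suppose that $n<n_0$, and that $X_n$ is closed and separates the plane. Then $X_n$ surrounds some point, and $X_{n+1}$ is closed. Let $z$ be any point surrounded by $X_n$, and let $U\subset Z_n$ be the component of $\C\setminus X_n$ containing $z$. Then $f(U)$ is a component of $\C\setminus X_{n+1}$, and so
\begin{equation}
\label{eq:surround}
X_{n+1} \text{ separates } f(z) \text{ from } a.
\end{equation}
By induction, $X_n$ is closed and separates the plane for every finite $n\leq n_0$.

Suppose first that $n_0=\infty$. Choose a point $z$ that is surrounded by $X$ and lies on a rational ray $g_{\as}$. By \eqref{eq:surround} and induction, $X_n$ surrounds either $f^n(z)$ or a point $a_j$ with $j<n$. In the first case $Z_n$ contains $g_{\sigma^n\as}$, and so its height is within one of $s_n$. In the second case $Z_n$ meets the wake containing $a_j$ given by Theorem~\ref{theo:wakes}, and so its height has modulus at most $R_n+1$. Since $\as$ is bounded, Lemma~\ref{lemm:tail} applies to $X$, which is a contradiction.

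Hence $n_0$ is finite. As the rational rays are dense, $X_{n_0}$ separates two of them. Let $S$ be a closed region, contained in a half-strip, that is bounded by an unbounded subarc of each of these rays and an arc joining them. Then $S$ is homeomorphic to a closed half-plane. By Lemma~\ref{lemm:top}(a), some component $T$ of $X_{n_0}\cap S$ separates the two subarcs in $S$, and $T$ is necessarily unbounded. Since $f$ is proper on each half-strip, $f(T)$ is an unbounded closed connected free set.

By the choice of $n_0$, no leaf separates $f(T)$ from $a$. It follows that no leaf separates $f^{j+1}(T)$ from $a_j$, for $j\geq0$. Otherwise, by Lemma~\ref{lemm:top}(a), some component of the preimage of that leaf under $f^j$ would separate $f(T)$ from $a$. So $f^{j+1}(T)$ lies in the wake containing $a_j$ given by Theorem~\ref{theo:wakes}. Lemma~\ref{lemm:tail}, applied to $f(T)$, gives the final contradiction.
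\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
If $a\in I(f)$, then $I(f)$ is connected by \cite[Theorem 1.2]{Rem11}. If the orbit of $a$ is finite, then it is connected by \cite{Jar11}. In every other case Theorem~\ref{theo:fast} applies, since $A(f)\subset I(f)$.
\end{proof}

\end{document}
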